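\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{The Minimum Number of Block Orbits of a Subspace Design}
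\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D$ be a non-trivial $t$-$(d,k,\lambda)_q$ design with $t\geq 2$, in which blocks may be repeated. Hawtin and Lansdown proved that $\D$ cannot be block-transitive. We prove that every group of collineations preserving $\D$ has at least $\fl{t/2}+1$ orbits on blocks, and that this bound is attained for all $t$ and $q$. For $t\geq 3$ we describe the groups attaining the bound, and show that the corresponding designs always have repeated blocks. Thus a non-trivial simple subspace design with $t\geq 3$ has at least $\fl{t/2}+2$ block orbits.
\end{abstract}

\section{Introduction and preliminaries}

Many structures built from the subsets of a finite set have a \emph{$q$-analogue}, built from the subspaces of a vector space over $\F_q$. The $q$-analogues of block designs go back to Cameron \cite{Cam} and Delsarte \cite{Del76}. A \emph{$t$-$(d,k,\lambda)_q$ design}, or \emph{subspace design}, is a collection of $k$-dimensional subspaces of $\F_q^d$, called \emph{blocks}, that covers each $t$-dimensional subspace exactly $\lambda$ times (see Definition~\ref{def}). It is \emph{simple} if no block is repeated. Non-trivial simple subspace designs exist for every $t$ and $q$ \cite{FLV,KSS}, and we refer to \cite{BKW} for a survey.

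For block designs, symmetry restricts the strength $t$. Block \cite{Block} showed that a group of automorphisms of a $2$-design has at least as many orbits on blocks as on points, and Cameron and Praeger \cite{CP} showed that a non-trivial block-transitive design has $t\leq 7$. For subspace designs, Hawtin and Lansdown \cite{HL} proved that a non-trivial block-transitive design has $t\leq 1$. Subspace designs may nevertheless have large groups: see Itoh's $2$-designs admitting $\SL_m(q^b)$ \cite{Itoh} and the recent non-simple $2$-designs of Wu, Zhou and Wang \cite{WZW}.

It is therefore natural to ask how few block orbits a subspace design of strength $t$ can have. Apart from \cite{HL}, the only general result we know of is the higher form of Block's theorem (see \cite{KW}), by which there are at least as many orbits on blocks as on subspaces of dimension $\fl{t/2}$. On its own this gives no bound growing with $t$, since the stabiliser of a point has only two orbits on those subspaces. Our main result determines the minimum exactly.

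\begin{theorem}\label{main}
Let $\D$ be a non-trivial $t$-$(d,k,\lambda)_q$ design with $t\geq 2$, not necessarily simple, and let $G\leq\GaL_d(q)$ be a group of automorphisms of $\D$ with $r$ orbits on blocks. Then
\[
 r\geq\fl{t/2}+1 .
\]
If $t\geq 3$ and equality holds, then $\D$ is not simple and one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\Sp_d(q)\trianglelefteq G$;
\item $\SL_{d/2}(q^2)\trianglelefteq G$;
\item $t=4$, $d=2k$, $3$ divides $k$, and $\SL_{d/3}(q^3)\trianglelefteq G$;
\item $t=3$, $q=2$, $d=10$, $k\in\{4,6\}$, and $\SL_2(32)\trianglelefteq G$.
\end{enumerate}
Equality is attained in cases {\rm(a)} and {\rm(b)} for all $t\geq2$ and all $q$, in case {\rm(c)} for all $q$ and all multiples $k\geq 6$ of $3$, and in case {\rm(d)}.
\end{theorem}

For simple designs, which are those considered in \cite{HL}, we obtain the following.

\begin{corollary}\label{cor}
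A group of collineations preserving a non-trivial simple $t$-$(d,k,\lambda)_q$ design with $t\geq 3$ has at least $\fl{t/2}+2$ orbits on blocks. In particular, it cannot have just two.
\end{corollary}

The inequality for $t=2$ is the theorem of Hawtin and Lansdown, which we use and do not reprove. We do not know whether a non-trivial simple $2$-design can have two block orbits, or whether Corollary~\ref{cor} is sharp. As in \cite{BKW}, our automorphisms are collineations. When $d=2k$, dualities are also admitted in \cite{HL}; for a group containing a duality our results apply to its collineation subgroup, which has index $2$.

Like the proof in \cite{HL}, ours finds primitive divisors of $|G|$ and then applies results depending on the classification of finite simple groups, here those of Guralnick and Malle \cite{GM}, Hering \cite{Her} and Liebeck \cite{Lie}. With several orbits the number of blocks need not divide $|G|$, so we obtain the divisors from congruences between the spherical functions of the Grassmann graph. This extends a divisibility argument for groups with equally many orbits on points and lines (see \cite{CL,BP}), and is related to the cross-characteristic representation theory in \cite{James,MS}. Extension field groups must be treated by counting, and this is where cases (c) and (d) arise.

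Sections~\ref{secdes} and~\ref{secprim} contain the tools we need concerning designs and linear groups. Section~\ref{secspecial} treats extension field groups for small $t$ and constructs the examples. Theorem~\ref{main} is proved in Section~\ref{secmain}.

\subsection{Subspace designs}\label{secdes}

Throughout, $q=p^f$ with $p$ prime, $V=\F_q^d$, $s=\fl{t/2}$ and $[n]=(q^n-1)/(q-1)$. Gaussian coefficients are written $\binom{d}{k}_q$. A \emph{$j$-space} is an $\F_q$-subspace of dimension $j$, and is called a \emph{point}, \emph{line} or \emph{plane} when $j=1$, $2$ or $3$. The number of orbits of $G\leq\GaL_d(q)$ on $j$-spaces is denoted by $o_j(G)$, or just $o_j$.

\begin{definition}\label{def}
A \emph{$t$-$(d,k,\lambda)_q$ design}, where $t\leq k\leq d$, is a pair $\D=(V,\B)$ in which $\B$ is a non-empty multiset of $k$-spaces and every $t$-space lies in exactly $\lambda$ members of $\B$, counted with multiplicity. It is \emph{trivial} if all $k$-spaces have the same multiplicity. A \emph{group of automorphisms} is a subgroup of $\GaL_d(q)$ preserving the multiset $\B$, and its \emph{block orbits} are its orbits on the set of distinct blocks.
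\end{definition}

For a function $\varphi$ on $k$-spaces, $\E(\varphi)$ denotes the mean of $\varphi$ over the multiset $\B$. The \emph{weight} of a block orbit is the mean of its indicator function. Let $\iota_T$ be the indicator of the $k$-spaces containing $T$, and let $P_j$ be the real span of the $\iota_T$ with $\dim T\leq j$. Clearly $P_iP_j\subseteq P_{i+j}$. The multiset $\B$ is a $t$-design if and only if each function in $P_t$ has the same mean over $\B$ as over all $k$-spaces. In that case
\[
 \E(\iota_T)=\pi_j:=\prod_{i=0}^{j-1}\frac{[k-i]}{[d-i]}\qquad\text{for } j=\dim T\leq t .
\]

For any subspace $W$, the function $U\mapsto q^{\dim(U\cap W)}$ lies in $P_1$. It follows that the indicator of the condition $U\leq W$ lies in $P_1$ when $W$ is a hyperplane, and hence in $P_{d-\dim W}$ in general. So the duality $U\mapsto U^\perp$ respects the spaces $P_j$.

By \cite{Kan}, for $j\leq\min(k,d-k)$ the $\iota_T$ with $\dim T=j$ form a basis of $P_j$. Thus the space $P_j^G$ of $G$-invariant functions in $P_j$ has dimension $o_j$, and $P_{\min(k,d-k)}$ contains all functions. A $t$-design whose multiplicity function lies in $P_t$ is trivial, since that function minus its average is orthogonal to $P_t$. Hence a non-trivial $t$-design has $t<k<d-t$, and its dual is again a $t$-design.

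Suppose that $t<k<d-t$ and that $G$ has $r$ block orbits. If $0\neq\varphi\in P_s$ then $\E(\varphi^2)>0$, so restriction to $\B$ is injective on $P_s^G$. This gives the higher form of Block's theorem:
\begin{equation}\label{block}
 1=o_0\leq o_1\leq\dots\leq o_s\leq r .
\end{equation}
Most of our work takes place in the following setting.

\begin{hypothesis}\label{hyp}
The design $\D$ is a possibly trivial $t$-$(d,k,\lambda)_q$ design with $3\leq t<k\leq d/2$, and $G$ is a group of automorphisms of $\D$ that contains the scalars and has $r\leq s+1$ block orbits. In particular, $d\geq 8$ and $d\geq 4s+2$.
\end{hypothesis}

\subsection{Primitive divisors and linear groups}\label{secprim}

Let $\Phi_e^*(q)$ be the largest divisor of $q^e-1$ coprime to $q^i-1$ for all $1\leq i<e$. For $e\geq7$, Zsigmondy's theorem \cite{Zs} provides a prime divisor $\ell_e$ of $\Phi^*_{ef}(p)$. This prime divides $\Phi_e^*(q)$, and $\ell_e>ef$. Suppose that $d/2<e\leq d$. Then for $1\leq i\leq d$, the prime $\ell_e$ divides $q^i-1$ only when $i=e$. In particular,
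\begin{equation}\label{notdiv}
 \ell_e\nmid|\GaL_m(q^b)|\quad\text{if } d=bm,\ m\geq2 \text{ and } b\nmid e .
\end{equation}
A rational number is \emph{$\ell$-integral} if its denominator is prime to $\ell$. When $V$ is a vector space over an extension $F$ of $\F_q$, we write $c(U)$ for the $\F_q$-dimension of the largest $F$-subspace of $U$.

\begin{lemma}\label{values}
Let $\D$ be a $t$-design with $3\leq t<k\leq d/2$, and let $U$ range over its blocks.
\begin{enumerate}[\rm(i)]
\item If $s<\dim W<d-s$, then $\dim(U\cap W)$ takes at least $s+2$ values.
\item For any $\F_{q^2}$-structure on $V$, the number $c(U)$ takes at least $s+1$ values.
\item For any non-degenerate alternating form on $V$, the number $z(U)=\dim(U\cap U^\perp)$ takes at least $s+1$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be an integer-valued function and put $Z_j=\prod_{i<j}(Z-a_i)$ for integers $a_0,a_1,\dots$. Suppose that $\E(Z_j)$ is $\ell$-integral for $j<n$ but not for $j=n$. Then no monic integer polynomial of degree $n$ in $Z$ has mean zero, so $Z$ takes more than $n$ values on $\B$.

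For (i), take $Z=q^{\dim(U\cap W)}$ and $a_i=q^i$. Then $Z_j$ counts independent $j$-tuples in $U\cap W$, so $\E(Z_j)=\pi_j\prod_{i<j}(q^{\dim W}-q^i)$ for $j\leq t$. We may take $n=s+1$ and $\ell=\ell_{d-s}$.

For (ii), take $Z=q^c$ and $a_i=q^{2i}$, and for (iii), take $Z=q^z$ and $a_i=q^i$. Counting ordered bases of $\F_{q^2}$-subspaces of $U$, or of subspaces $T$ with $T\leq U\leq T^\perp$, we find for $j\leq s$ that $\E(Z_j)$ equals
\begin{equation}\label{moments}
 \pi_{2j}\prod_{i<j}(q^d-q^{2i})\qquad\text{or}\qquad \binom{d-2j}{k-j}_q\binom{d}{k}_q^{-1}\prod_{i<j}(q^{d-i}-q^i),
\end{equation}
respectively. Since $d-2s+1>d-k$, in both cases we may take $n=s$ and $\ell=\ell_{d-2s+1}$.
\end{proof}

The next lemma takes the place of the fact that the length of an orbit divides $|G|$.

\begin{lemma}\label{divis}
Let $k\leq d/2$ and $G\leq\GaL_d(q)$.
\begin{enumerate}[\rm(i)]
\item If $2\leq j<k$ and $o_j=o_{j-1}$, then $\Phi^*_{d-j+1}(q)$ divides $|G|$. If also $o_1>1$, then $\Phi^*_{d-j}(q)$ divides $|G|$.
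\item If Hypothesis~\ref{hyp} holds and $r=o_s\geq2$, then $\Phi^*_{d-s}(q)$ divides $|G|$. If also $o_1=1$, then $\Phi^*_{d-s-1}(q)$ divides $|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the inner product given by the mean over all $k$-spaces. Let $V_0=P_0$ and $V_j=P_j\cap P_{j-1}^\perp$. By \cite{Del78} (see also \cite{BI}), the orthogonal projection onto $V_j$ is given by the kernel $Q_j=m_j\omega_j$, where $m_j=\binom dj_q-\binom d{j-1}_q$ and
\[
 \omega_j(U,U')=\sum_{h=0}^{x}\frac{(q^{-j})_h\,(q^{j-d-1})_h\,(q^{-x})_h}{(q^{-k})_h\,(q^{k-d})_h\,(q)_h}\,q^h .
\]
Here $x=k-\dim(U\cap U')$ and $(a)_h=\prod_{i<h}(1-aq^i)$. Let $1\leq n\leq k$ and work modulo $\Phi^*_{d+1-n}(q)$. All denominators are invertible, and $q^{j-d-1}\equiv q^{j-n}$. Also $\binom dj_q\equiv\binom{n-1}j_q$ for $j\leq n$. Hence
\begin{equation}\label{cong}
 \omega_j\equiv\omega_{n-j}\quad\text{and}\quad Q_j\equiv-Q_{n-j}\qquad(0\leq j\leq n),
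\end{equation}
and $Q_{n/2}\equiv0$ if $n$ is even.

(i) Here $V_j^G=0$, so $\sum_{g\in G}\omega_j(U^g,U')=0$ for all $U,U'$. Taking $n=j$ in \eqref{cong} gives the first claim, as $\omega_0=1$. Now take $n=j+1$. Regard subspaces as sets of points, with characteristic vectors $\chi_U$, and put $\beta(v,w)=\sum_{g\in G}v^g\cdot w$. The function $\omega_1$ is affine in $\chi_U\cdot\chi_{U'}$, with slope invertible modulo $\Phi^*_{d-j}(q)$. So $\beta(\chi_U,\chi_{U'})$ is constant modulo $\Phi^*_{d-j}(q)$. If $y$ is a point and $U$ runs over the $k$-spaces of a $(k+1)$-space containing $y$, then
\[
 q^{k-1}\chi_y=\sum_{U\geq y}\chi_U-\frac{[k-1]}{[k]}\sum_U\chi_U .
\]
Hence $\beta(\chi_y,\chi_{y'})$ is also constant modulo $\Phi^*_{d-j}(q)$. It equals $|G_y|$ if $y=y'$, and $0$ if $y$ and $y'$ are in different orbits. The second claim follows.

(ii) The projection onto $P_s^G$ is given by $\kappa(U,U')=|G|^{-1}\sum_{g\in G}\sum_{j\leq s}Q_j(U^g,U')$. As $2s\leq t$, we have $\E(\kappa(U,\cdot)\varphi)=\varphi(U)$ for all $\varphi\in P_s^G$. Choose blocks $U,U'$ in different orbits. Since $r=o_s$, some $\varphi\in P_s^G$ restricts on $\B$ to the indicator of the orbit of $U'$, and so $\kappa(U,U')=0$. For $n=s+1$, \eqref{cong} gives $\sum_{j\leq s}Q_j\equiv1$, whence $|G|\equiv0$. For $n=s+2$ it gives $\sum_{j\leq s}Q_j\equiv1+Q_1$. If $o_1=1$ then $\sum_gQ_1(U^g,U')=0$, and again $|G|\equiv0$.
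\end{proof}

We now state the three classification results, in the ranges that we require. The first is a consequence of \cite{GPPS}; for the normality in part (i) see \cite[Example~2.1]{GPPS}.

\begin{theorem}[{\cite[Lemma~2.1 and Theorem~2.2]{GM}}]\label{thmGM}
Let $e\geq7$ be odd, with $d/2<e\leq d$. Then $\Phi_e^*(q)>2e+1$. Suppose that $H\leq\GL_d(q)$ is irreducible and, for some prime $\ell$ dividing $\Phi_e^*(q)$, contains an element of order $\ell>2e+1$ or an element of order $\ell^2$. Then one of the following holds:
\begin{enumerate}[\rm(i)]
\item $H$ has a normal subgroup $\SL_d(q)$, $\Sp_d(q)$, $\Omega^\epsilon_d(q)$ or $\SU_d(q^{1/2})$;
\item $H$ normalises $\GL_d(q_0)$ for a proper subfield $\F_{q_0}$ of $\F_q$;
\item $H\leq\GaL_{d/b}(q^b)$ for some $b>1$ dividing $\gcd(d,e)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{Her}, see \cite[Appendix~1]{Lie}}]\label{thmH}
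Let $n\geq8$ and let $G\leq\GL_n(p)$ be transitive on non-zero vectors. Then either $G\leq\GaL_1(p^n)$, or $p^n=u^m$ and $G$ has a normal subgroup $\SL_m(u)$ with $m\geq2$, $\Sp_m(u)$ with $m\geq4$, or $G_2(u)\leq\Sp_6(u)$ with $m=6$ and $p=2$.
\end{theorem}

\begin{theorem}[\cite{Lie}]\label{thmL}
Let $n\geq9$ and let $G\leq\GL_n(p)$ be irreducible, with exactly two orbits on non-zero vectors. Then one of the following holds:
\begin{enumerate}[\rm(i)]
\item $G\leq\GaL_1(p^n)$;
\item $G\leq\GL_{n/2}(p)\wr S_2$; or $G$ preserves a decomposition $\F_u^2\otimes\F_u^m$ with $m\geq2$; or $G$ has a normal subgroup $\SL_m(u)$, $\SL_2(u)$, $\SL_5(u)$, $\mathrm{Spin}_7(u)$ or $\mathrm{Spin}^+_{10}(u)$, where $p^n$ is $u^{2m}$, $u^6$, $u^{10}$, $u^8$ or $u^{16}$, respectively;
\item $p^n=u^m$ and $G$ has a perfect normal subgroup $\SU_m(u^{1/2})$, $\Omega_m^\pm(u)$ with $m$ even, or $\mathrm{Sz}(u)$ with $m=4$, acting naturally;
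\item $p^n=2^{11}$ and $G=M_{24}$; or $G$ normalises an irreducible quasisimple group of type $J_2$ with $p^n=2^{12}$, or of type $G_2(4)$ or $\mathrm{Suz}$ with $p^n=3^{12}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{field}
Suppose that $G\leq\GaL_d(q)\leq\GL_{df}(p)$ has a normal subgroup $S$ as in Theorem~\ref{thmH} or Theorem~\ref{thmL}(iii). Then $S$ is perfect, so it is $\F_q$-linear, and its endomorphism ring is $\F_u$. Hence $u=q^b$, $d=bm$ and $G\leq\GaL_m(q^b)$.
\end{remark}

\section{Special cases}\label{secspecial}

In this section $V=F^m$, where $F=\F_{q^b}=\F_q(\alpha)$ and $b\geq3$, and $M=\GaL_m(q^b)$. In Lemmas~\ref{singer}--\ref{quintic4} we assume Hypothesis~\ref{hyp} with $G\leq M$.

A subspace is \emph{special} if it lies in a $1$-dimensional $F$-subspace; we use this term for $b=2$ as well. If the $F$-span of a $j$-space has $F$-dimension $j-1$, then a basis of the $j$-space satisfies a relation $\sum a_ix_i=0$ over $F$, unique up to a scalar. Its $M$-orbit is then determined by the $\GaL_1(q^b)$-orbit of the \emph{relation space} $\langle a_1,\dots,a_j\rangle_{\F_q}\leq F$. The relation space has dimension at least $2$, with equality if and only if the $j$-space contains a special line. For example, the plane $A_0=\langle(1,0),(0,1),(\alpha,\alpha^2)\rangle\leq F^2$ contains no special line.

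Put $\delta=d-2k$, $\nu=[k][k-1]/[d-1]$ and $\rho=[k-2]/[d-2]$, so that $[d]\pi_2=\nu$ and $[d]\pi_3=\nu\rho$. We have
\begin{equation}\label{bounds}
 1-(q+1)q^{-k}<(q-1)q^\delta\nu<1,\qquad \rho<q^{-k-\delta}.
\end{equation}
For $\beta\in F\setminus\F_q$, let $h_\beta(U)=\dim(U\cap\beta^{-1}U)$ and $h'_\beta(U)=\dim(U\cap\beta^{-1}U\cap\beta^{-2}U)$. Counting points gives $\E([h_\beta])=\nu$ and, if $\beta\notin\F_{q^2}$, also $\E([h'_\beta])=\nu\rho$. We often use the inequality $f\leq q-1$.

\begin{lemma}\label{singer}
We have $m\geq2$.
\end{lemma}

\begin{proof}
Suppose that $m=1$. Choose a plane in a block whose orbit has weight at least $1/r$. The $G$-orbit of this plane has at most $df[d]$ members. Counting those in a block gives $1/r\leq df\nu\rho<d\,2^{-k-2\delta}\leq 2k/2^k$. If $k=4$ then $r>2=s+1$, and if $k\geq5$ then $r>(k+1)/2\geq s+1$. Both are contradictions.
\end{proof}

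When $b=3$, each special line is $\langle x,\alpha x\rangle$ for a unique point $\langle x\rangle$. So $h=h_\alpha$ is $M$-invariant, and $h'_\alpha=c$.

\begin{lemma}\label{three}
If $b\in\{3,4\}$ then $r\geq3$. If $b=3$, there are blocks with $h=0$, blocks with $h>0=c$, and blocks with $c>0$.
\end{lemma}

\begin{proof}
If $b=3$, let $X=[h]$ and $Y=[c]$. If $b=4$, let $X=[h_\beta]$ with $\beta\in\F_{q^2}\setminus\F_q$, and let $Y$ count special planes, of which $V$ has $[d]$. In both cases $X$ and $Y$ are $M$-invariant, $Y>0$ implies $X>0$, and $\E(X)=\nu<1$, $\E(Y)=\nu\rho>0$. So some block has $X=0$ and some block has $Y>0$. If no block had $X>0=Y$, then $X\leq[k]Y$ on $\B$ and so $1\leq[k]\rho$, contrary to \eqref{bounds}.
\end{proof}

Still with $b=3$, let $c^*(U)$ be the $\F_q$-codimension of the $F$-span of $U$. In a $4$-design,
\begin{align}
 \E\big((q^h-1)(q^h-q)\big)&=(q^k-q)\,\E(q^c-1),\label{second}\\
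 \E(q^{c^*}-1)&=\frac{(q^{d-k}-1)(q^{d-k-1}-1)(q^{d-k-2}-1)}{(q^{d-1}-1)(q^{d-2}-1)}<q^{\delta-k}.\label{cstar}
\end{align}
Indeed, the left side of \eqref{second} counts independent pairs $x,y$ with $x,\alpha x,y,\alpha y\in U$. These four vectors span a plane if $y\in Fx$ and a $4$-space otherwise, so the mean is $(q^d-1)\big((q^3-q)\pi_3+(q^d-q^3)\pi_4\big)=(q^d-1)\pi_3(q^k-q)$. For \eqref{cstar}, count the non-zero $F$-linear functionals vanishing on $U$.

\begin{lemma}\label{cubic}
If $b=3$ and $t\in\{4,5\}$, then $t=4$, $d=2k$, $3$ divides $k$, and the blocks with $c>0$ are $F$-subspaces.
\end{lemma}

\begin{proof}
As $r\leq3$, the three kinds of block in Lemma~\ref{three} are the block orbits. Number them $0,1,2$ in that order, with weights $\theta_i$ and invariants $h_i,c_i,c_i^*$. Put $A=q^{h_2}-1$ and $B=q^{c_2}-1\geq7$. From $\E([c])=\rho\,\E([h])$ and \eqref{second} we obtain
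\begin{align*}
 \theta_1(q^{h_1}-1)&=\theta_2(B/\rho-A),\\
 \theta_1(q^{h_1}-1)(q^{h_1}-q)&=\theta_2\big(B(q^k-q)-A(A+1-q)\big).
\end{align*}
Since $B/\rho-A>(B-1)q^k$, we have $q^{h_1}-q<B/(B-1)<2$. Thus $h_1=1$ and
\[
 (q^{h_2}-1)(q^{h_2-1}-1)=(q^{c_2}-1)(q^{k-1}-1).
\]
Subtracting $1$ and comparing the powers of $q$ dividing the two sides gives $\{h_2,h_2-1\}=\{c_2,k-1\}$. There are two possibilities:
\begin{enumerate}[(A)]
\item $h_2=c_2=k$. Then $3$ divides $k$ and $c_2^*=d-k$. Put $a=k-2$.
\item $h_2=k-1$ and $c_2=k-2$. Then $k\equiv2\pmod 3$, and the block is the sum of an $F$-subspace and a special line, so $c_2^*=d-k-1$. Put $a=k-1$.
\end{enumerate}
In both cases $a\equiv1\pmod3$, $a\geq4$ and $d-2-a\geq4$. The means of $[c]$ and $[h]$ give
\[
 \theta_2=\frac{[a][a+1]}{[d-1][d-2]},\qquad \theta_1=\nu q^a\frac{[d-2-a]}{[d-2]} .
\]
Modulo $q^{a+3}$ we have $\theta_2\equiv1-q^a-q^{a+1}$ and $\theta_1\equiv q^a+q^{a+1}+q^{a+2}$, so $\theta_0\equiv-q^{a+2}$.

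Normalise the $p$-adic valuation so that $q$ has valuation $1$. By \eqref{cstar}, $\sum_i\theta_iq^{c_i^*}$ has valuation $d-k-2$. Its term with $i=2$ has larger valuation. The other two terms have valuations $a+2+c_0^*\equiv0$ and $a+c_1^*\equiv1\pmod 3$, so the smaller of these is $d-k-2$. This excludes (B), where $d-k-2\equiv2\pmod3$. In (A) it gives $c_1^*=\delta$ and $c_0^*\geq\delta$. Thus $c^*\geq\delta$ on $\B$, and \eqref{cstar} yields $q^\delta-1<q^{\delta-k}$, so $\delta=0$.

Finally, suppose that $t=5$. Counting pairs $x\neq0$, $y\notin Fx$ with $Fx+\langle y,\alpha y\rangle\leq U$ gives
\[
 \E\big((q^c-1)(q^h-q^3)\big)=\E(q^c-1)\,(q^k-q^3)\,\frac{q^k-q^4}{q^d-q^4}.
\]
But $h=k$ whenever $c>0$, so the last fraction equals $1$, a contradiction.
\end{proof}

For the next three lemmas $b\geq5$ is prime. Put $n=bf$ and define the $M$-invariant functions
\[
 X=\sum_{\sigma\in\Aut(F)}[h_{\alpha^\sigma}],\qquad Y=\sum_{\sigma\in\Aut(F)}[h'_{\alpha^\sigma}],
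\]
with means $\mu=n\nu$ and $\mu\rho$. As $b\leq d/2=k+\delta/2$, \eqref{bounds} gives $\mu\rho<1/4$. The group $\GaL_1(32)$ is regular on the $155$ lines and on the $155$ planes of $\F_{32}$, since its elements of order $5$ or $31$ fix none of them. So if $(q,b)=(2,5)$, then $X$ and $Y$ count the special lines and special planes in a block.

\begin{lemma}\label{list}
Suppose that $X$ takes the same value $x<\mu$ on all blocks with $Y=0$, and that $X\leq CY$ on all other blocks. Then $x\geq1$ and
\begin{equation}\label{ineq}
 q^k<n(q+1+Cq^{-\delta}).
\end{equation}
Moreover $q=2$, $d=2b$, and $(b,k)$ is one of $(5,4)$, $(5,5)$, $(7,6)$, $(7,7)$, $(11,11)$, $(13,13)$.
\end{lemma}

\begin{proof}
Taking means gives $1-x/\mu\leq C\rho$. Write $k=2\kappa-\varepsilon$ with $\varepsilon\in\{0,1\}$. If $H=U\cap\beta^{-1}U$, then $H$ and $\beta H$ are subspaces of $U$ meeting in dimension $h'_\beta$, so $2h_\beta\leq k+h'_\beta$. Thus $[h_\beta]\leq[\kappa-\varepsilon]$ if $h'_\beta=0$, and $[h_\beta]\leq[\kappa][h'_\beta]$ otherwise. So one admissible value of $C$ is
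\[
 C_0=[\kappa]+(n-1)[\kappa-\varepsilon]<(b+\varepsilon)q^{\kappa-\varepsilon}.
\]
Since $b+\varepsilon\leq2\kappa+\delta/2\leq2^{\kappa+\delta}$, we have $C_0\rho<1$, and so $x\geq1$.

By \eqref{bounds}, the integer $(q-1)q^\delta x$ is at most $n-1$. Together with the lower bound on $\nu$ and with $x<\mu$, this gives $1-x/\mu>1/n-(q+1)q^{-k}$. Now \eqref{ineq} follows.

We also have $q^\delta<b\leq k+\delta/2$, whence $b\leq4k/3$ and $b(b+\varepsilon)q^{-\delta}\leq k(k+\varepsilon)$. Taking $C=C_0$ in \eqref{ineq} and dividing by $q^{\kappa-\varepsilon}$, we get $q^\kappa<2f\kappa(2\kappa+1)$. So either $q\in\{3,4\}$ and $k\leq6$, or $q=2$ and $k\leq16$. In the first case $b=k=5$ and $\delta=0$, and \eqref{ineq} reads $243<165$ or $1024<710$, both false. In the second case, the conditions $2^\delta<b\leq k+\delta/2$ and $b\mid 2k+\delta$ leave the following pairs, each of which determines $\delta$.
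\[
\begin{array}{c|ccccc}
 b&5&7&11&13&17\\\hline
 k&\ 4,5,7,9,10,12,14,15\ &\ 6,7,10,13,14\ &\ 10,11,15,16\ &\ 12,13\ &\ 15,16
\end{array}
\]
Substitution shows that $2^k<b(3+2^{-\delta}C_0)$ holds only for the six pairs stated.
\end{proof}

\begin{lemma}\label{quintic3}
If $b\geq5$ is prime and $t=3$, then $(q,d,k)=(2,10,4)$ and $r=2$. One block orbit consists of special $4$-spaces, and each block in the other contains exactly one special line.
\end{lemma}

\begin{proof}
Since $0<\E(Y)<1/4$, there are exactly two block orbits. Let $(X,Y)$ be $(x,0)$ on the first and $(x+\Delta,y)$ on the second, which has weight $\theta=\mu\rho/y<1/4$. The equation $\mu=x+\theta\Delta$ becomes
\begin{equation}\label{twoorb}
 n[k][k-1]\big(y[d-2]-\Delta[k-2]\big)=xy[d-1][d-2].
\end{equation}
Here $d\geq10$ and $\ell_{d-2}>(d-2)f\geq4n/3>x$. By \eqref{twoorb}, $\ell_{d-2}$ divides $\Delta$, and $\Delta\geq-x$, so $\Delta\geq0$. Also $\Delta\neq0$, as $\mu$ is not $\ell_{d-1}$-integral. Hence $x<\mu$ and Lemma~\ref{list} applies. In particular, $q=2$, $d=2b$ and $1\leq x<b$.

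If $k=b$, then $[k]$ is coprime to $[d-1][d-2]$ and its prime divisors exceed $b$, so $[k]$ divides $y$ by \eqref{twoorb}. As $X\leq b[k]$, we may take $C=b$ in \eqref{ineq}, which forces $b=5$. If $(b,k)=(7,6)$, then similarly $31$ divides $y$, and we may take $C=15$, contradicting \eqref{ineq}. So $b=5$ and $k\leq5$. At most one $1$-dimensional $F$-subspace meets a block in dimension $3$ or more, so $y\in\{1,15,155\}$.

If $k=5$, then $\theta=155/(1241y)$ is $7$-integral but $\mu=2325/511$ is not, a contradiction. If $k=4$, then $\mu=75/73$ and $\rho=1/85$. So $x=1$ and $\Delta/y=34/15$, whence $y=15$.
\end{proof}

\begin{lemma}\label{quintic4}
If $(q,b)=(2,5)$, then $t\notin\{4,5\}$.
\end{lemma}

\begin{proof}
Suppose otherwise, so that $r\leq3$ and $k\geq5$. Let $Z$ count special $4$-spaces. Then $\E(Z)=\E(Y)[k-3]/(5[d-3])<2^{-k}\E(Y)$. On the other hand $Y\leq15Z+[k]/7$, which is at most $2^kZ$ if $Z>0$. So some block has $Y>0=Z$, and the block orbits are given by the three conditions $Y=0$, $Y>0=Z$ and $Z>0$. On the last two $X\geq7>\mu$, so $X<\mu$ on the first. By Lemma~\ref{list}, $k=5$ and $d=10$.

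Now $Y=1$ on the second orbit and $Z\in\{1,31\}$ on the third. As $\E(Y)=155/1241$ and $\E(Z)=3\E(Y)/635$, all three weights are $7$-integral. This contradicts $\E(X)=2325/511$.
\end{proof}

We end the section with the examples. The first part uses the orbit matrices of Kramer and Mesner \cite{KM}.

\begin{lemma}\label{examples}
There exist non-trivial designs as follows.
\begin{enumerate}[\rm(i)]
\item For $s\geq1$, $d$ even and $2s+2\leq k\leq d/2$, and for each of $\Sp_d(q)$ and $\GL_{d/2}(q^2)$, a $(2s+1)$-design on which the group has at most $s+1$ block orbits.
\item For $d=2k$ and $k\geq6$ divisible by $3$, a $4$-design on which $\GaL_{d/3}(q^3)$ has three block orbits.
\item A $3$-$(10,4,\lambda)_2$ design on which $\GaL_2(32)$ has two block orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j\leq d/2$, each group has $\fl{j/2}+1$ orbits on $j$-spaces, distinguished by $z$ or by $c$. To each orbit on $k$-spaces attach the vector in $\mathbb Q^{s+1}$ recording how many of its members contain a $(2s+1)$-space of each type. These vectors sum to a positive multiple of the all-ones vector. By Carath\'eodory's theorem, that vector is a non-negative rational combination of at most $s+1$ of them. Clearing denominators gives a design, which omits some orbit since $\fl{k/2}>s$.

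For (ii) and (iii), it suffices to assign positive rational weights to orbits so that a basis of $P_t^M$ has the same means as in the trivial design.

(ii) There is one orbit of $4$-spaces whose $F$-span has $F$-dimension $4$. There are two for $F$-dimension $3$, as the relation space is a line or a plane. There are two for $F$-dimension $2$, as $4$-spaces of $F^2$ are dual to lines. So $\dim P_4^M=5$. Let $k=3j$ and $A_1=\langle1,\alpha\rangle\oplus\F_q\leq F^2$, and consider the $k$-spaces
\[
 A_0^j,\qquad A_1\oplus A_0^{j-1},\qquad (F\oplus0)^j,\qquad A_1^2\oplus A_0^{j-2},\qquad F\oplus\F_q^3\oplus A_0^{j-2}
\]
of $F^{2j}$. Their invariants $(h,c,c^*)$ are $(0,0,0)$, $(1,0,0)$, $(k,k,k)$, $(2,0,0)$ and $(3,3,0)$. Hence $1$, $[h]$, $(q^h-1)(q^h-q)$, $[c]$ and $[c^*]$ form a basis of $P_4^M$. Give the orbits of the first three subspaces the weights $\theta_0,\theta_1,\theta_2$, where $\theta_1=\nu(1-\rho)$, $\theta_2=\nu\rho/[k]$ and $\theta_0=1-\theta_1-\theta_2>0$. Then $[h]$ and $[c]$ have means $\nu$ and $\nu\rho$, and \eqref{second} and \eqref{cstar} hold.

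(iii) There are three orbits on planes: the special planes, and those whose relation space is a line or a plane. Let $L=\langle1,\alpha\rangle$ and $U=\langle(1,0),(\alpha,0),(0,1),(\alpha^3,\alpha)\rangle$. A special line of $U$ other than $L\oplus0$ would be $\{(\gamma y,y):y\in L\}$ with $\gamma\in L$ and $\gamma\alpha\in\alpha^3+L$, which is impossible. So $(X,Y)=(1,0)$ on $U$. On a special $4$-space $(X,Y)=(35,15)$, and on $L\oplus L$ we have $X>1$ and $Y=0$. Hence $1,X,Y$ form a basis of $P_3^M$. Give weight $1240/1241$ to the orbit of $U$ and weight $1/1241$ to the special $4$-spaces. Then $X$ and $Y$ have means $75/73=\mu$ and $15/1241=\mu\rho$, as required.
\end{proof}

\section{Main results}\label{secmain}

We first complete the analysis of extension field groups. We then divide the groups satisfying Hypothesis~\ref{hyp} into three classes: point-transitive, irreducible but point-intransitive, and reducible.

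\begin{lemma}[Extension Field Groups]\label{ext}
Assume Hypothesis~\ref{hyp} with $G\leq M=\GaL_m(q^b)$ and $b\geq3$. Then either $b=3$, $t=4$ and Lemma~\ref{cubic} applies, or $b=5$, $t=3$ and Lemma~\ref{quintic3} applies.
\end{lemma}

\begin{proof}
By Lemma~\ref{singer}, $m\geq2$. Suppose that $t=3$. Some divisor of $b$ is $3$, $4$ or a prime at least $5$. Applying Lemmas~\ref{three} and~\ref{quintic3} to the corresponding subfield gives $d=10$, and so $b=5$.

Now let $s\geq2$. If $o_s(M)>s$, then $r=o_s(G)=o_s(M)$ by \eqref{block}. So $P_s^G=P_s^M$ and $o_1(G)=1$. By Lemma~\ref{divis}(ii), both $\ell_{d-s}$ and $\ell_{d-s-1}$ divide $|M|$, contrary to \eqref{notdiv}. Hence $o_s(M)\leq s$.

If $o_2(M)=2$, then $\GaL_1(q^b)$ is transitive on the lines of $F$. This requires $b$ to be odd and $q^{b-3}\leq[b-1]/(q+1)\leq bf$, so $b=3$ or $(q,b)=(2,5)$. For $s=2$ the result now follows from Lemmas~\ref{cubic} and~\ref{quintic4}.

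It remains to show that $o_s(M)>s$ when $s\geq3$. Let $3\leq j\leq m$. Form $j$-spaces as direct sums, in separate coordinates, of $a$ copies of $\langle1,\alpha\rangle$, at most one plane equal to $\langle1,\alpha,\alpha^2\rangle$ or $A_0$, and copies of $\F_q$. There are $j+\fl{(j-1)/2}$ choices. A special subspace projects injectively or trivially to each summand. So the sum contains a special plane exactly when $\langle1,\alpha,\alpha^2\rangle$ is used, and otherwise its special lines span an $F$-space of dimension $a$. Together with the dimension of the $F$-span, this distinguishes all the choices. Thus
\[
 o_j(M)\geq j+\fl{(j-1)/2}\qquad(3\leq j\leq m),
\]
which suffices if $m\geq s$.

Suppose that $m<s$. By Lemma~\ref{divis}(i) and \eqref{notdiv}, for $2\leq j\leq s$ we have $o_j(M)>o_{j-1}(M)$ unless $b$ divides $j-1$. Since $4s<bm$, there are at most $\fl{(m-1)/4}$ such exceptions. If $m\geq3$, then $o_s(M)\geq s+\fl{(m-1)/2}-\fl{(m-1)/4}>s$. If $m=2$, then $b\geq7$, so $o_2(M)\geq3$ and again $o_s(M)>s$.
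\end{proof}

\begin{lemma}[Point-Transitive Groups]\label{trans}
Assume Hypothesis~\ref{hyp}. If $G$ is transitive on points and does not contain $\SL_d(q)$, then $r=s+1$ and one of cases {\rm(a)--(d)} of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thmH}. If $G\leq\GaL_1(p^{df})$, then an element of $G$ of order $\ell_d>df$ is $\F_q$-linear and generates the field $\F_{p^{df}}$. This field therefore contains the scalars, so $G\leq\GaL_1(q^d)$, contrary to Lemma~\ref{singer}. By Remark~\ref{field}, $G\leq\GaL_m(q^b)$ and $G$ has a normal subgroup $S=\SL_m(q^b)$, $\Sp_m(q^b)$ or $G_2(q^b)$. If $b=1$ or $S=\SL_m(q^b)$, the result follows from Lemmas~\ref{values}, \ref{three} and~\ref{ext}.

Otherwise $m\geq4$, and $G$ consists of semisimilarities of a non-degenerate alternating form over $F=\F_{q^b}$. By Lemma~\ref{ext}, either $b=2$, or $b=3$ and $s=2$. We claim that $o_s>s$ if $s\geq2$. For $s=2$, there are special lines, other totally isotropic lines, and lines that are not totally isotropic. For $b=2$, attach to an $s$-space the pair consisting of $c$ and the rank of the form on its $F$-span. The pairs $(2i,0)$ and $(0,2i)$ occur for $0\leq i\leq s/2$, and $(2,2)$ occurs if $s\geq3$. This proves the claim. Then $r=o_s$, and Lemma~\ref{divis}(ii) contradicts \eqref{notdiv}.

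Thus $b=2$, $t=3$ and $r\leq2$. As $\E([c])=\nu$ lies between $0$ and $1$, exactly one block orbit has $c>0$. Each of its blocks has $[c][k-2]/[2]$ planes containing a special line. Among all such planes in $V$, the proportion that are totally isotropic is $[d-4]/[d-2]$. Since $\D$ is a $3$-design, the proportion within each of these blocks is the same. As $\gcd([d-4],[d-2])=[2]$, it follows that $[d-2]$ divides $[c][k-2]$. But $0<[c][k-2]<[2k-2]\leq[d-2]$.
\end{proof}

\begin{lemma}[Irreducible Groups]\label{irred}
Assume Hypothesis~\ref{hyp}. If $G$ is irreducible, then it is transitive on points.
\end{lemma}

\begin{proof}
Suppose that $o_1\geq2$. By \eqref{block}, either $o_j=o_{j-1}$ for some $2\leq j\leq s$, or $r=o_s$ and $o_j=j+1$ for all $j\leq s$. In the first case let $e$ be the odd member of $\{d-j,d-j+1\}$, and in the second let $e=d-s$. By Lemma~\ref{divis}, $\Phi_e^*(q)$ divides $|G|$. Note that $d-s\leq e<d$, so $e\geq7$ and $e>3d/4$. Put $\ell=\ell_e$. We make two observations.

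First, $G$ preserves no extension field structure of degree $b\geq3$. Otherwise $s\leq2$ by Lemma~\ref{ext}, so $b\nmid e$, contrary to \eqref{notdiv}.

Second, $G$ does not normalise $\SU_d(q_0)$, where $q=q_0^2$, and neither does $G_0=G\cap\GL_d(q)$. To see this, let $\ell'=\ell$ if $e$ is even, and let $\ell'$ be a prime divisor of $\Phi^*_{ef/2}(p)$ if $e$ is odd. Then $\ell'$ divides $\Phi_e^*(q)$ and exceeds $f$, so it divides $|G_0|$. But $-q_0$ has order $2e>d$ modulo $\ell'$, so $\ell'$ does not divide $(q-1)|\mathrm{GU}_d(q_0)|$.

\emph{Suppose that $e$ is odd.} Let $N\leq G_0$ be the normal subgroup of $G$ generated by the elements of order $\ell$. By Clifford's theorem, $V$ is a sum of irreducible $\F_qN$-modules of equal dimension, and this dimension is at least $e>d/2$. So $N$ and $G_0$ are irreducible. If $f\geq3$ then $\ell>2e+1$. If $f\leq2$, then the odd number $\Phi_e^*(q)$ divides $|G_0|$. It exceeds $2e+1$, its prime divisors are $1$ modulo $2e$, and the corresponding Sylow subgroups of $\GL_d(q)$ are cyclic. In either case Theorem~\ref{thmGM} applies to $G_0$.

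The groups $\SL_d(q)$ and $\Sp_d(q)$ are point-transitive, and the unitary case is excluded above. The normalisers of orthogonal and subfield groups have order prime to $\ell$. So $G_0\leq\GaL_{d/b}(q^b)$ with $b$ odd and $1<b<\ell$, and $N$ is $\F_{q^b}$-linear. The endomorphism ring of the $\F_qN$-module $V$ is then a field of degree at least $3$ over $\F_q$, normalised by $G$. This contradicts the first observation.

\emph{Suppose that $e$ is even.} Then $e=d-s$, $d\geq9$, and $o_j=j+1$ for $j\leq s$. Since $G$ contains the scalars, Theorem~\ref{thmL} applies with $n=df$. In part (i), $\ell$ divides $n$. So $n=\ell$ and $f=1$, against the first observation. In part (ii), each prime divisor of $|G|$ is $p$, is at most $n/2$, or divides $p^i-1$ for some $i\leq3n/4$. None of these is true of $\ell$.

In part (iii), $u=q^b$ with $b\leq2$ by Remark~\ref{field}, so $m\geq5$ and the group is unitary or orthogonal. If $b=1$ it is orthogonal, by the second observation. In any case $d$ is even, so $s$ is even and $o_2=3$. However, if $b=1$ there are lines with $0$, $1$, $2$ and $q+1$ singular points. If $b=2$, a line may be special or not, and totally singular or not, and all four combinations occur. So $o_2\geq4$, a contradiction.

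In part (iv), $f=1$ and $e=10$, so $\ell=11$ if $p=2$ and $\ell=61$ if $p=3$. This leaves only $G=M_{24}$ with $d=11$, $t=3$ and $r=2$. Let $\Omega$ be an orbit on points, and let $O$ be an orbit on lines, each having $i$ points in $\Omega$. Let $X$ and $Y$ count the members of $\Omega$ and $O$ in a block. For suitable integers $x$ and $y$, the product $(X-x)(Y-y)$ vanishes on both block orbits. As $\pi_1$ and $\pi_2$ are $73$-integral, so is
\[
 \E(XY)=|O|\big(i\pi_2+(|\Omega|-i)\pi_3\big).
\]
But $\pi_3$ is not $73$-integral and $73\nmid|M_{24}|$, so $i\equiv|\Omega|\pmod{73}$. Hence $i$ is the same for all lines. Counting along the lines through a point outside $\Omega$ and a point of $\Omega$ gives $1023i=|\Omega|=1+1023(i-1)$, which is absurd.
\end{proof}

Before turning to reducible groups, we record the following consequence.
\begin{itemize}
\item[$(*)$] If $2\leq t<k<d-t$, then an irreducible group not containing $\SL_d(q)$ has at least $\fl{t/2}+1$ block orbits on any $t$-design that it preserves, trivial or not.
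\end{itemize}
For $t\geq3$ this follows from Lemmas~\ref{trans} and~\ref{irred}, after dualising and adjoining scalars if necessary. For $t=2$, a single block orbit would form a simple block-transitive design, and so would consist of all $k$-spaces by \cite[Theorem~1.1]{HL}. But a subgroup of $\GaL_d(q)$ that is transitive on $k$-spaces, where $3\leq k\leq d-3$, contains $\SL_d(q)$ (see \cite{CK,GGP}).

\begin{lemma}[Reducible Groups]\label{red}
Assume Hypothesis~\ref{hyp}. If $G$ is reducible, then $\D$ is trivial.
\end{lemma}

\begin{proof}
By Lemma~\ref{values}(i), each $G$-invariant subspace has dimension or codimension at most $s$. So there is a composition factor $W_2/W_1$ with $w_1=\dim W_1\leq s$ and $w_2=d-\dim W_2\leq s$. Put $w=w_1+w_2\geq1$. Let $\chi_{ij}$ be the indicator of the $k$-spaces $U$ with $\dim(U\cap W_1)=i$ and $\dim(U\cap W_2)=k-j$, where $0\leq i\leq w_1$ and $0\leq j\leq w_2$. By interpolation in $q^{\dim(U\cap W_1)}$ and $q^{\dim(U\cap W_2)}$, we have $0\neq\chi_{ij}\in P_w\subseteq P_t$. So each of these $G$-invariant classes contains a block. There are at least $w+1$ classes, and hence $w\leq s$.

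For a block $U$ in class $(i,j)$, let $\overline U$ be the image of $U\cap W_2$ in $W_2/W_1$. Let $T/W_1\leq W_2/W_1$ have dimension $t-w$. The number of complements to $W_1$ in $T$ that lie in $U$ is $q^{i(t-w)}$ if $T/W_1\leq\overline U$, and $0$ otherwise. The product of this number with $\chi_{ij}$ lies in $P_t$, so its mean does not depend on $T$. Thus each class yields a $(t-w)$-design on $W_2/W_1$, with block dimension $k'=k-i-j$ satisfying $2\leq t-w<k'<(d-w)-(t-w)$. If the group induced on $W_2/W_1$ does not contain $\SL(W_2/W_1)$, then $(*)$ gives
\[
 r\geq(w+1)\big(\fl{(t-w)/2}+1\big)\geq w+\fl{(t-w)/2}+2\geq s+2,
\]
a contradiction. So the induced group contains $\SL(W_2/W_1)$.

Write $W_2=W_1\oplus C$ and $V=W_2\oplus W'$, and let $L=\SL(C)$ act trivially on $W=W_1\oplus W'$. We show that $G$ contains a conjugate of $L$. The linear elements of $G$ that are trivial on $W_1$ and $V/W_2$ form a normal subgroup of index prime to $\ell_{d-w}$, so its image on $W_2/W_1$ still contains $\SL(W_2/W_1)$. Let $R$ be the group of all linear maps that are trivial on $W_1$, $W_2/W_1$ and $V/W_2$, and put $H=G\cap RL$. Then $RH=RL$.

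The subgroup $Z$ of $R$ that is trivial on $W_2$ and $V/W_1$ is central in $RL$, and $R/Z$ is a direct sum of copies of the $L$-module $C$ and its dual. Both modules have zero first cohomology, since $\dim C\geq7$ \cite{Bell}. Now $R_0=HZ\cap R$ is normal in $RL$, and $HZ/R_0$ is a complement to $R/R_0$ in $RL/R_0$. It is therefore conjugate to $LR_0/R_0$. So $HZ$ contains a conjugate of the perfect group $L$, and hence so does $(HZ)'=H'\leq G$. We may assume that $L\leq G$.

As $k<\dim C$, the $L$-orbit of a $k$-space $U$ is determined by $U\cap W$ and the projection of $U$ to $W$ along $C$. By M\"obius inversion, every $L$-invariant function is a linear combination of indicators of conditions $A\leq U\leq A'\oplus C$ with $A\leq A'\leq W$. Such an indicator lies in $P_{\dim A+w-\dim A'}\subseteq P_w$. So the multiplicity function of $\B$ lies in $P_t$, and $\D$ is trivial.
\end{proof}

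The last lemma shows that the groups which remain do not give simple designs.

\begin{lemma}\label{nonsimple}
Assume Hypothesis~\ref{hyp}, with $\D$ non-trivial and $G$ as in one of cases {\rm(a)--(d)} of Theorem~\ref{main}. Then $\D$ is not simple.
\end{lemma}

\begin{proof}
Suppose that $\D$ is simple. Then the $k$-spaces that are not blocks form a $G$-invariant $t$-design $\D'$.

(a) By \eqref{moments}, $\E(q^z-1)=(q^k-1)[d-k]/[d-1]<q$ in any $2$-design. So both $\D$ and $\D'$ have a block with $z\leq1$. As $z\equiv k\pmod2$, such $k$-spaces form a single $\Sp_d(q)$-orbit, a contradiction.

(b) Here $\eta=\E(q^c-1)=(q-1)\nu<1$, so both $\D$ and $\D'$ have a block with $c=0$. Such blocks are the $\F_q$-spans of $k$ vectors independent over $\F_{q^2}$. If $k<d/2$ they form a single $\SL_{d/2}(q^2)$-orbit, a contradiction. If $k=d/2$ they form $q+1$ orbits of equal length, while the $k$-spaces with $c=2$ form a single orbit. Interchanging $\D$ and $\D'$ if necessary, assume that $\D$ has no block with $c=2$.

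Consider the sum $\binom dk_q^{-1}\sum_{U\in\B}(q^{c(U)}-1-\eta)$, which is zero. More than two thirds of all $k$-spaces have $c=0$, since $\eta/(q^2-1)<1/3$. So the terms with $c=0$ contribute less than $-2\eta/(3(q+1))$. The terms with $c\geq4$ contribute at most the mean of $(q^c-1)(q^c-q^2)/(q^4-q^2)$ over all $k$-spaces. By \eqref{moments} for the trivial design, this is
\[
 \frac{\eta\,(q^k-q^2)(q^k-q^3)}{(q^d-q^3)(q^4-q^2)}<\frac{\eta}{q^4-q^2}<\frac{2\eta}{3(q+1)} .
\]
So the sum is negative, a contradiction.

(c) By Lemma~\ref{cubic}, the blocks containing a given special plane are exactly the $\F_{q^3}$-subspaces of $\F_q$-dimension $k$ containing it. So each line lies in
\[
 \binom{2k/3-1}{k/3-1}_{q^3}\frac{[2k-2]}{[k-2]}
\]
blocks. Since $k-2\geq4$ is prime to $3$, Zsigmondy's theorem gives a prime modulo which both $q$ and $q^3$ have order $k-2$. As $k-2>2k/3-1$ and $k-2\nmid2k-2$, this prime shows that the displayed number is not an integer.

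(d) By Lemma~\ref{quintic3}, the blocks containing a special plane are the three special $4$-spaces through it, so $\lambda=3$. Let $L$ be a special line, let $\phi$ be a non-zero $\F_{32}$-linear functional vanishing on $L$, and let $\phi(y)=1$. The maps $v\mapsto v+\phi(v)l$ with $l\in L$ form a subgroup of $\SL_2(32)$ of order $4$ that fixes the plane $\langle L,y\rangle$. It fixes one of the three blocks $U$ through this plane. As $U$ is not special, it contains only one special line, so $U\cap\ker\phi=L$. Hence there exists $\beta\in\phi(U)\setminus\F_2$, and $\beta L\leq L$. This is impossible, since $\beta$ generates $\F_{32}$.
\end{proof}

All that is left is to assemble these lemmas.

\begin{proof}[Proof of Theorem~\ref{main}]
If $t=2$ and $r=1$, then the distinct blocks form a non-trivial simple block-transitive design, contrary to \cite[Theorem~1.1]{HL}. So let $t\geq3$ and suppose that $r\leq s+1$. As $\D$ is non-trivial, $t<k<d-t$ and $G$ does not contain $\SL_d(q)$. The conclusions are unaffected by duality. They are also unaffected by adjoining the scalars to $G$, because the normal subgroups in (a)--(d) are perfect. We may therefore assume Hypothesis~\ref{hyp}.

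By Lemma~\ref{red}, $G$ is irreducible, and by Lemma~\ref{irred} it is transitive on points. Lemma~\ref{trans} shows that $r=s+1$ and that one of (a)--(d) holds, and Lemma~\ref{nonsimple} shows that $\D$ is not simple. Finally, the designs of Lemma~\ref{examples} and their duals attain the bound in all the cases stated.
\end{proof}

\end{document}
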